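\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\Oo}{\mathcal O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\GL}{GL}

\title[Deciding if a subgroup is geometric]{A polynomial time algorithm to decide if a group of outer automorphisms is geometric}
\author{Claude}
\date{Autonomous unpublished manuscript}

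\begin{document}

\begin{abstract}
A subgroup of $\Out(F_n)$ is geometric if it is induced by homeomorphisms of a single compact surface. Bering, Qing, and Wigglesworth showed that this is decidable for cyclic subgroups, with no bound on the running time, and raised the problem for finitely generated subgroups. We give an algorithm for all finitely generated subgroups. In each fixed rank the problem can be solved in polynomial time, which is new even for one automorphism. The type of the surface may be prescribed, and the algorithm writes down its boundary curves. For any algorithm that does so, the degree of the polynomial must grow with the rank. The main step is a polynomial bound on the size of the fixed subgroups of a geometric automorphism.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be the free group of rank $n\ge2$ with basis $X$. A \emph{marking} of a compact connected surface $\Sigma$, orientable or not, is an identification of $\pi_1\Sigma$ with $\F$. It embeds the group $\Map(\Sigma)$ of isotopy classes of all homeomorphisms in $\Out(\F)$. A subgroup $H\le\Out(\F)$ is \emph{realized on $\Sigma$} if $H\le\Map(\Sigma)$ for some marking, and \emph{geometric} if it is realized on some surface. Bering, Qing, and Wigglesworth~\cite{BQW} gave an algorithm that decides whether one outer automorphism is geometric, and left open the case of finitely generated subgroups. We settle that case.

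\begin{introthm}\label{thmA}
There is an algorithm that takes as input $n$, automorphisms $\Phi_1,\dots,\Phi_k$ of $\F$, and a compact surface $\Sigma$, and decides whether the subgroup $H\le\Out(\F)$ they generate is realized on $\Sigma$. If it is, the algorithm produces a marking with $H\le\Map(\Sigma)$. In particular it is decidable whether $H$ is geometric.
\end{introthm}

The last statement follows because only finitely many surfaces have fundamental group $\F$. The problem does not reduce to the cyclic case: every element of a non-geometric group may be geometric (Example~\ref{ex:finite}).

We measure the input by its length $L=\sum_i\sum_{x\in X}|\Phi_i(x)|$.

\begin{introthm}\label{thmB}
For each fixed $n$, the problem of Theorem~\ref{thmA} can be solved in time polynomial in $L$. When $H$ is realized on $\Sigma$, the algorithm returns the marking as a product of Whitehead automorphisms and the boundary curves as words in $X$. In particular, some realization on $\Sigma$ has boundary of length at most $L^{C(n)}$.
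\end{introthm}

The exponent cannot be made independent of the rank.

\begin{introthm}\label{thmC}
There is an absolute constant $c_0$ with the following property. For every $n$ divisible by $8$ and every $N\ge2$ there is a geometric automorphism of $\F$ of length $L\le c_0nN$, all of whose realizations have boundary of length at least $N^{n/8}$.
\end{introthm}

Thus no algorithm that writes out the boundary runs in polynomial time when the rank is part of the input. We do not know whether the bare decision problem is then in $\mathsf P$, and we do not determine the best exponent $C(n)$.

\subsection*{3--Manifold groups}
As observed in~\cite{BQW}, Stallings' fibering theorem implies that $\F\rtimes_\Phi\Z$ is a 3--manifold group exactly when $\Phi$ is geometric.

\begin{introcor}
For fixed $n$, one can decide in time polynomial in the length of $\Phi$ whether $\F\rtimes_\Phi\Z$ is a 3--manifold group.
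\end{introcor}

\subsection*{History}
Bestvina and Handel treated irreducible automorphisms~\cite{BH92,BH95}, and Ye treated polynomially growing ones up to a power~\cite{Ye}. The algorithm of~\cite{BQW} covers every single automorphism. It also covers subgroups having a generator whose normal form has only pseudo-Anosov components, since that generator determines the surface. It starts from the CT algorithm of Feighn and Handel~\cite{FH} and comes with no complexity estimate.

We take three ideas from~\cite{BQW}: to look for the boundary inside fixed subgroups, to replace the surface on the part where the action has finite order, and to find the replacement with the equivariant Whitehead algorithm of Krsti\'c, Lustig, and Vogtmann~\cite{KLV}. We do not use their theorem.

The closest complexity results concern full irreducibility. Clay, Mangahas, and Pettet bounded the volume of a periodic free factor~\cite{CMP}, and Kapovich, with Bell, gave a polynomial time test in fixed rank~\cite{Kap}. Our notion of input size is essentially that of~\cite{Kap}.

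\subsection*{Key tools}
A successful candidate for the boundary is easy to verify. So it is enough to find one under the assumption that $H$ is geometric, and we may use the unknown surface in all estimates.

\subsubsection*{Fixed subgroups are small}
Theorem~\ref{thm:size} gives a polynomial bound on the fixed subgroups of a geometric automorphism, in an arbitrary basis. The proof looks for long overlaps between lines in the Cayley tree. Long overlaps persist under the automorphism, and planarity bounds their number, so a very long one would give a periodic arc in a pseudo-Anosov piece. One step is a combinatorial version of realizing a lamination in a tree (compare~\cite{Otal}). Given the bound, the fixed subgroups can be read from the graph of Goldstein and Turner~\cite{GT}, using the preferred directions of~\cite{CL,BM}.

\subsubsection*{Finite groups}
A finite subgroup of $\Out(\F)$ acts on a marked graph, by a theorem of Culler, Khramtsov, and Zimmermann~\cite{Cul}; see~\cite{HK} for a relative version. We find such a graph in polynomial time (Proposition~\ref{prop:finite}) by combining Dunwoody's minimal cuts~\cite{Dun,DD} with Whitehead moves.

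\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects background. Section~\ref{sec:size} bounds fixed subgroups, and Section~\ref{sec:periodic} computes the periodic part of a geometric group. Section~\ref{sec:finite} treats finite groups. The algorithm is assembled in Section~\ref{sec:algo}, and Section~\ref{sec:examples} contains the examples, including the proof of Theorem~\ref{thmC}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sizes}
Let $R$ be the rose on $X$ and $T$ its universal cover, with vertex set $\F$. Put $\|\Phi\|=\sum_{x\in X}|\Phi(x)|$ and $i_g(u)=gug^{-1}$. A nontrivial finitely generated subgroup $K\le\F$ has a minimal subtree $T_K$. Its \emph{volume} is the number of edges of the \emph{core} $T_K/K$. We store subgroups as cores. Stallings' methods~\cite{Sta} find bases and intersections of conjugates, and test whether one subgroup is conjugate into another, in polynomial time.

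A quantity is \emph{bounded} if it is bounded in terms of the rank alone. The letter $C$ denotes such a bound and may change from line to line. For $W\ge2$, a quantity is \emph{$W$-small} if it is at most $W^C$. Running times always refer to a fixed rank.

\begin{lemma}\label{lem:distortion}
\leavevmode
\begin{enumerate}
\item $\|\Phi^{-1}\|$ is $\|\Phi\|$-small.
\item Let $G$ be a connected graph of bounded rank with at most $W$ edges, and let $f\colon G\to R$ be a $\pi_1$-injective map sending edges to edges or vertices. Then $d(a,b)\le W^C(d(\tilde fa,\tilde fb)+1)$ for all $a,b\in\tilde G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Ladra, Silva, and Ventura~\cite{LSV} prove (1) for outer automorphisms, measured by their shortest representatives (see also~\cite{AKB}). Apply this to $\Phi*\mathrm{id}$ on $\F*\langle z\rangle$. Some $i_g\circ(\Phi^{-1}*\mathrm{id})$ has small norm. Since $gzg^{-1}$ is short, $g=g_0z^j$ with $g_0$ short. So the reduced words $z^j\Phi^{-1}(x)z^{-j}$ are short, which gives (1).

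For (2), fold $G$ to an immersion $G'\to R$. In bases dual to maximal trees, the homotopy equivalence $G\to G'$ has $W$-small norm, and (1) applies.
\end{proof}

The lemma applies at each stage of a folding sequence, so inverses of automorphisms can be computed in polynomial time.

\subsection{Automorphisms acting on the tree}
Fix $\Psi\in\Aut(\F)$ with $\|\Psi^{\pm1}\|\le L$. The automorphism $\Phi=i_g\Psi$ acts on the vertices of $T$ by $\tilde\Phi(v)=g\Psi(v)$. This is an $L$-bi-Lipschitz bijection, whatever $g$ is, and $\tilde\Phi(uv)=\Phi(u)\tilde\Phi(v)$. We use the following form of bounded cancellation.

\begin{lemma}\label{lem:bcc}
Let $a,b$ be vertices or ends of $T$. If $v\in[a,b]$, then $\tilde\Phi v$ is within $L^2$ of $[\tilde\Phi a,\tilde\Phi b]$. Consequently:
\begin{enumerate}
\item $\tilde\Phi$ sends the median of three points to within $L^2$ of the median of their images. In particular it moves each branch point of $T_K$ by at most $L^2$ when $K\le\Fix(\Phi)$.
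\item If a family of geodesics has a common segment of length $m$, then the images have a common segment of length at least $m/L-2L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The preimage of $[\tilde\Phi a,\tilde\Phi b]$ is a chain from $a$ to $b$ with steps of length at most $L$, so it passes within $L$ of $v$. The consequences are immediate in a tree.
\end{proof}

\subsection{Boundary systems}
The \emph{boundary system} of a marked surface is the set of conjugacy classes, up to inversion, of its boundary curves. By the Dehn--Nielsen--Baer theorem for bounded surfaces~\cite[Chapter~5]{ZVC}, $\Map(\Sigma)$ is the stabilizer of this set in $\Out(\F)$. So $H$ is realized on $\Sigma$ if and only if it preserves the boundary system of some marking of $\Sigma$. A boundary system is not carried by a proper free factor, whereas each of its proper subsets is represented by part of a basis.

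\subsection{Quoted results}

\begin{theorem}[Whitehead~\cite{LS}; Gersten, Kalajd\v zievski~\cite{Ger,Kal}; see also~\cite{BFH}]\label{thm:whitehead}
Consider finite sequences of conjugacy classes of elements, or of finitely generated subgroups, of $\F$. If the total length, or volume, of a sequence is not minimal in its $\Out(\F)$-orbit, then some Whitehead automorphism decreases it. There is an algorithm that decides whether two sequences lie in the same orbit, and if so finds an automorphism relating them.
\end{theorem}

It follows that a sequence can be compared with a \emph{fixed} sequence in polynomial time. One decreases the size greedily, and what remains is either too large or a problem of bounded size.

\begin{theorem}[{\cite[Theorem~1.1]{KLV}}]\label{thm:klv}
Let $Q$ be a finite group, $\alpha,\alpha'\colon Q\to\Out(\F)$ homomorphisms, and $c,c'$ finite sequences of conjugacy classes. There is an algorithm that finds $\theta\in\Out(\F)$ with $\theta\alpha\theta^{-1}=\alpha'$ and $\theta(c)=c'$, or reports that there is none.
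\end{theorem}

\begin{theorem}[\cite{BM}; see also~\cite{FH}]\label{thm:bm}
There is an algorithm that computes a basis of $\Fix(\Phi)$ for any $\Phi\in\Aut(\F)$.
\end{theorem}

\begin{theorem}[{\cite[Part~II, Theorem~4.1]{HM}}]\label{thm:ia}
If $\psi\in\Out(\F)$ acts trivially on $H_1(\F;\Z/3)$, then every $\psi$-periodic conjugacy class is fixed by $\psi$.
\end{theorem}

\section{The size of a fixed subgroup}\label{sec:size}

\subsection{Pure mapping classes}
Let $\Sigma$ be a marked surface. Let $\Sigma^+$ be $\Sigma$ if it is orientable, and its orientation cover otherwise. Put $\pi=\pi_1\Sigma^+\le\F$.

We call $\psi\in\Map(\Sigma)$ \emph{pure} if it lifts to an orientation preserving class $\psi^+$ of $\Sigma^+$ whose Nielsen--Thurston form has the following properties.
\begin{itemize}
\item It preserves each boundary curve, each curve of the canonical reduction system, and each complementary component.
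\item On each component it is the identity, or is pseudo-Anosov and fixes all singularities and separatrices.
\item It twists at least twice about each reducing curve that has identity components on both sides.
\end{itemize}
The numbers of curves, components and separatrices, and the orders of periodic components, are $O(n)$. So there is a computable $m(n)$ such that $\phi^{m(n)}$ is pure for every $\Sigma$ and every $\phi\in\Map(\Sigma)$.

In this section $\psi$ is pure, $\Psi$ represents it, and $\|\Psi^{\pm1}\|\le L$. A \emph{lift} is a representative of $\psi$ whose restriction to $\pi$ represents $\psi^+$. The reducing curves cut the universal cover of $\Sigma^+$ into \emph{pieces}. Let $S$ be the dual tree, on which $\pi$ and all lifts act. A piece $Y$ has a stabilizer $\pi_Y$ with minimal subtree $T_Y\subset T$. A boundary line $\ell$ of a piece has a cyclic stabilizer with axis $T_\ell\subset T$. We use these standard facts from Nielsen--Thurston theory~\cite{CB,FLP}, \cite[Part~I, Proposition~2.12]{HM}.

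\begin{enumerate}
\item[(N1)] A lift of a nonzero power of $\psi$ that preserves a pseudo-Anosov piece preserves at most one of its boundary lines. The periodic conjugacy classes in such a piece are peripheral.
\item[(N2)] For each identity piece $Y$, a unique lift $\Phi_Y$ fixes $\pi_Y$ pointwise. If identity pieces $Y,Y'$ meet along a line with stabilizer $\langle\gamma\rangle$, then $\Phi_{Y'}=i_{\gamma^d}\Phi_Y$ with $|d|\ge2$.
\item[(N3)] For each boundary line $\ell$ of a pseudo-Anosov piece $Y$, a lift $\Phi_{Y,\ell}$ preserves $Y$ and $\ell$ and has an attracting fixed point in $\partial\pi_Y\setminus\partial\ell$.
\end{enumerate}

Call the lifts $\Phi_Y$ and $\Phi_{Y,\ell}$ \emph{distinguished}. By (N1) and (N2), the fixed set of $\Phi_Y$ in $S$ is the closed star of $Y$, so $\Fix(\Phi_Y)\cap\pi=\pi_Y$. In the same way, either $\Phi_{Y,\ell}=\Phi_{Y'}$ for the piece $Y'$ across $\ell$, or $\Fix(\Phi_{Y,\ell})\cap\pi$ is the stabilizer of $\ell$. We also have:

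\begin{enumerate}
\item[(N4)] If all elements of a finitely generated subgroup $J\le\F$ have $\psi$-periodic conjugacy classes, then a distinguished lift fixes $J$ pointwise.
\end{enumerate}

Indeed, the elements of $J\cap\pi$ are elliptic in $S$, so $J\cap\pi$ stabilizes a piece. If that piece is pseudo-Anosov, then $J\cap\pi$ consists of peripheral elements and stabilizes a boundary line. In either case a distinguished lift fixes $J\cap\pi$, and it fixes $J$ because roots in $\F$ are unique.

\begin{theorem}\label{thm:size}
If $\Phi$ is a distinguished lift, then $\Fix(\Phi)$ has $L$-small volume.
\end{theorem}

The proof occupies the rest of the section.

\subsection{Reducing curves are short}

\begin{lemma}\label{lem:twist}
A reducing curve $\gamma$ with identity pieces on both sides has length at most $3L^2$.
\end{lemma}

\begin{proof}
Let $Y_1,Y_2$ meet along the line $\ell$ of $\gamma$, and write $\Phi_j=\Phi_{Y_j}$. The axis $T_\ell$ contains a branch point $p_j$ of $T_{Y_j}$, and we may take $p_2\in[p_1,\gamma p_1]$. By Lemma~\ref{lem:bcc}, $\tilde\Phi_1p_2$ is within $2L^2$ of $[p_1,\gamma p_1]$. It also equals $\gamma^{-d}\tilde\Phi_2p_2$, which is within $L^2$ of $\gamma^{-d}p_2$. Hence $|d|\,|\gamma|\le|\gamma|+3L^2$, where $|\gamma|$ is the translation length.
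\end{proof}

\begin{lemma}\label{lem:paboundary}
The boundary curves of a pseudo-Anosov piece have $L$-small length.
\end{lemma}

\begin{proof}
Realize the piece $Y$ as a convex subset of the hyperbolic plane. Then $\partial\pi_Y$ is a cyclically ordered Cantor set whose gaps are the boundary lines. Enlarge the attracting lamination by adding the boundary lines, diagonals that triangulate the complementary polygons, and, in each crown, leaves from all the spikes to one end of the boundary line. Make these choices equivariantly. The resulting lamination $\Lambda$ has only ideal triangles as complementary regions. By purity it is invariant under all lifts that preserve $Y$.

A leaf \emph{crosses} an edge $e$ of $T$ if $e$ separates its endpoints. For distinct boundary lines $\ell,\ell'$, let $I(\ell,\ell')$ be the set of edges crossed by $\ell$, by $\ell'$, and by every leaf separating them. These edges form a finite segment. Call the pair \emph{joined} if $I(\ell,\ell')\ne\emptyset$. We claim:
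\begin{enumerate}
\item[(i)] each edge crossed by $\ell$ lies in some $I(\ell,\ell')$;
\item[(ii)] two joined pairs never link.
\end{enumerate}

Fix edges $e,e'$, possibly equal. Choose a finite set of at least three boundary lines that includes all those crossing $e$ or $e'$. They cut $\partial\pi_Y$ into intervals, each lying on one side of $e$ and on one side of $e'$. Form a polygon with these intervals as vertices and the chosen lines as sides. Draw a chord between two vertices whenever a leaf joins them. The chords do not cross. They triangulate the polygon, because the innermost leaves representing the sides of a face bound a common complementary region of $\Lambda$.

The vertices of the polygon map to the tree obtained from $T$ by collapsing all edges other than $e$ and $e'$. Extend this map by sending chords to geodesics and triangles to tripods. The preimages of the midpoints of $e$ and $e'$ form a family of disjoint arcs. Each triangle has zero or two sides crossing $e$. So an $e$-arc joins the sides $\ell$ and $\ell'$ exactly when these sides and all chords separating them cross $e$, that is, when $e\in I(\ell,\ell')$. This proves (i) and (ii).

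By (ii), the joined pairs project to disjoint, pairwise non-isotopic arcs in the compact surface $Y/\pi_Y$. So there are at most $N=6|\chi(Y/\pi_Y)|$ orbits of ordered joined pairs. By (i), each boundary curve has length at most $N\max|I(\ell,\ell')|$. If a lift $\Phi$ preserves $Y$, then Lemma~\ref{lem:bcc} gives
\[ |I(\Phi\ell,\Phi\ell')|\ge|I(\ell,\ell')|/L-2L^2. \]
So if $|I(\ell,\ell')|>L^C$ for a suitable $C$, the pairs $\Phi^j(\ell,\ell')$ with $0\le j\le N$ are all joined. Two of them lie in the same orbit. Then a lift of a nonzero power of $\psi$ preserves two boundary lines of $Y$, contrary to (N1).
\end{proof}

\begin{corollary}\label{cor:spine}
If $Y$ is a pseudo-Anosov piece, then $Y/\pi_Y$ has a spine $G$ with an $L$-small number of edges, and the inclusion $\pi_Y\le\F$ is induced by a map $G\to R$ sending edges to edges. In particular $\pi_Y$ has $L$-small volume.
\end{corollary}

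\begin{proof}
Choose a map $Y/\pi_Y\to R$ inducing the inclusion, immersing the boundary, and transverse to the midpoints of the edges. Closed curves in the preimage of the midpoints bound disks, and we remove them. The number of remaining arcs is half the length of the boundary. They cut the surface into disks, by $\pi_1$-injectivity. Let $G$ be the dual graph.
\end{proof}

\subsection{Almost fixed points in a pseudo-Anosov piece}

\begin{lemma}\label{lem:planar}
Let $G$ be a one-vertex spine of an orientable surface, of bounded rank $r$. Let $\Theta\in\Aut(\pi_1G)$ represent an orientation preserving pseudo-Anosov class and preserve a boundary line $\ell$. If $\|\Theta^{\pm1}\|\le W$, then the distance in $\tilde G$ from the base vertex $1$ to $\ell$ is $W$-small.
\end{lemma}

\begin{proof}
The tree $\tilde G$ is planar, and the boundary lines bound its complementary regions. The automorphism $\Theta$ acts on the vertices, fixes $1$, and preserves the cyclic order of the ends. Assume $d(1,\ell)>W^2$. Let $z$ be the vertex at distance $W^2$ from $1$ on the way to $\ell$, and let $\sigma$ be the segment from $\ell$ to $z$. We must bound $|\sigma|$. Below, ``small'' means $W$-small.

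\emph{Step 1: $\sigma$ extends to a simple ray.} Call an end $\xi$ \emph{simple} if the translates of the pair $(\ell,\xi)$ are pairwise unlinked. The ends that lie beyond $z$, as seen from $\ell$, form an interval $J$. Choose an end $\zeta$ beyond $1$ that is not fixed by $\Theta$. By Lemma~\ref{lem:bcc}, $J$ contains $[\zeta,\Theta\zeta]$.

The $\Theta$-translates of $[\zeta,\Theta\zeta]$ cover the open interval between two consecutive fixed points. In the invariant flat structure, where $\ell$ is a puncture, the fixed points are the ends of $\ell$ and possibly the endpoints of the horizontal and vertical separatrices at $\ell$. Between two consecutive ones lies the endpoint of a straight ray from the puncture in some other direction. That ray is a leaf of a foliation, so its endpoint is simple. As $\Theta$ preserves simplicity, $J$ contains a simple end $\xi$.

\emph{Step 2: there are few neighbors.} Call the oriented segments $g\sigma$ \emph{strands}, and call $g\ell$ the \emph{origin} of $g\sigma$. The strands that cross an oriented edge $e$ positively have distinct origins, all lying behind $e$. We order them from left to right by their origins. For an edge $e$ of $\sigma$, say that $g$ is the \emph{neighbor at $e$} if $g\sigma$ is next to the right of $\sigma$ in this order. Let $w(g)$ be the number of edges at which $g$ is the neighbor. Each of the $2r$ orbits of oriented edges has at most one rightmost strand, so
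\[ \sum_g w(g)\ge|\sigma|-2r. \]

An origin that lies between two origins behind $e$ also lies behind $e$. Hence a neighbor remains the neighbor for as long as $\sigma$ and $g\sigma$ run together. So the edges counted by $w(g)$ form a segment $I_g$, at whose end the two strands separate or one of them stops. Since $\xi$ is simple, the next edge taken by a strand crossing $e$ is a monotone function of its position in the order. So at most $2r-2$ consecutive pairs separate after $e$. Up to translation, at most two consecutive pairs contain a strand that stops. Thus $w(g)>0$ for at most $N=4r^2$ elements $g$.

\emph{Step 3: long neighbors persist.} We show that
\begin{equation}\label{eq:persist}
w(\Theta g)\ge w(g)/W-W^C.
\end{equation}
The endpoints of $\sigma$ are moved a small distance by $\Theta^{\pm1}$. So $\Theta^{\pm1}$ maps each strand $h\sigma$ into a small neighborhood of $\Theta^{\pm1}(h)\sigma$.

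Write $I_g=[a,b]$. After removing small segments from both ends of $[\Theta a,\Theta b]$ we obtain a segment $I'$ that $\sigma$ and $\Theta(g)\sigma$ both cross positively. Since $\Theta$ preserves the cyclic order of $(\ell,g\ell,\xi)$, the strand $\Theta(g)\sigma$ lies to the right of $\sigma$ there.

Suppose that a strand $h\sigma$ lies between them at an edge $e$ of $I'$. Its origin is behind every edge of $I'$, so it contains all of $I'$ up to $e$. If $e$ is farther than a suitable small distance from the start of $I'$, then $\Theta^{-1}(h)\sigma$ crosses an edge of $I_g$. Its origin lies between $\ell$ and $g\ell$, which contradicts the definition of $I_g$. This proves \eqref{eq:persist}.

By Step 2, some $g$ has $w(g)\ge(|\sigma|-2r)/N$. If $|\sigma|>W^C$ for a suitable $C$, then \eqref{eq:persist} gives $w(\Theta^jg)>0$ for $0\le j\le N$. So a positive power of $\Theta$ fixes $g$. It then preserves the distinct lines $\ell$ and $g\ell$, which is impossible for a pseudo-Anosov class.
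\end{proof}

\begin{corollary}\label{cor:almostfixed}
Let a lift $\Phi$ preserve a pseudo-Anosov piece $Y$ and one of its boundary lines $\ell$. Let $W\ge L$. If $\tilde\Phi$ moves a vertex $y\in T_Y$ a $W$-small distance, then $d(y,T_\ell)$ is $W$-small.
\end{corollary}

\begin{proof}
Take $G$ from Corollary~\ref{cor:spine} and a vertex of $\tilde G$ over $y$. Collapsing a maximal tree of $G$ gives a one-vertex spine, and a basis of $\pi_Y$ whose elements move $y$ a small distance. Their images under $\Phi^{\pm1}$ also move $y$ a small distance. By Lemma~\ref{lem:distortion}, $\Phi^{\pm1}|_{\pi_Y}$ has small norm in this basis. Now apply Lemma~\ref{lem:planar}.
\end{proof}

\subsection{Identity pieces}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
The cyclic case is Lemma~\ref{lem:paboundary}. It remains to bound the volume of $\pi_Y$ for identity pieces $Y$. A \emph{natural edge} of $T_Y$ is a segment between consecutive branch points. There are boundedly many $\pi$-orbits of natural edges in all identity pieces together.

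By Lemmas~\ref{lem:twist} and~\ref{lem:paboundary}, some $L$-small number $W_0\ge L$ exceeds the lengths of all reducing curves. We will find a constant $D$ with the following property. If $W\ge W_0$ and every natural edge has length at most $W$ or at least $W^D$, then none has length at least $W^D$. The hypothesis holds for some $W=W_0^{D^j}$ with $j$ bounded, by the pigeonhole principle, so this will prove the theorem.

Call natural edges of length at least $W^D$ \emph{long}, and suppose that there is one. Below, ``small'', ``near'' and ``almost fixed'' refer to $W$-small distances, with exponents that do not depend on $D$.

\emph{Step 1: a model.} Take disjoint copies of the trees $T_Y$, for all pieces $Y$, and glue adjacent ones along the lines $T_\ell$. The result is a tree $\hat T$ with an equivariant map $\hat T\to T$ that embeds each $T_Y$. A line $T_\ell$ along which we glue cannot meet the interior of a long edge, because its curve is too short. Call the components that remain after deleting the interiors of the long edges \emph{clusters}.

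A cluster $\hat T_v$ has a stabilizer $\pi_v\le\pi$ and an image $T_v\subset T$. By Corollary~\ref{cor:spine}, $\hat T_v/\pi_v$ has a small number of edges. By Lemma~\ref{lem:distortion}, two points of $\hat T_v$ that are near in $T$ are near in $\hat T_v$.

Collapsing the clusters gives a tree $S'$ whose edges are the long edges. On the group of an identity piece $Y$, a lift $\Phi$ agrees with $i_g$ for a unique $g\in\pi$. This element maps $T_Y$ to $T_{\Phi Y}$, long edges to long edges, and $T_\ell$ to $T_{\Phi\ell}$. Hence the lifts act on $S'$, compatibly with $\pi$. The lift $\Phi_Y$ fixes each long edge of $T_Y$ and both of its endpoints in $S'$.

\emph{Step 2: a long edge leaves $T_v$ quickly.} Let $h$ be a long edge of $T_Y$ with initial vertex $p\in\hat T_v$, and put $\Phi=\Phi_Y$. Let $x$ be the last point of $h$ that lies in $T_v$. We show that $x$ is near $p$.

The endpoints of $h$ are branch points of $T_Y$, so they are almost fixed by $\tilde\Phi$. Moreover $\Phi$ preserves $\pi_v$, and each point of $T_v$ is near the orbit $\pi_vp$. So $\tilde\Phi^{\pm1}$ maps $T_v$ into a small neighborhood of itself. Since $x$ is the projection to $T_v$ of the terminal vertex of $h$, Lemma~\ref{lem:bcc} shows that $x$ is almost fixed. Choose $u\in\pi_v$ with $up$ near $x$. Then $up$ is near $\Phi(u)p$ in $T$, and hence in $\hat T_v$.

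Let $\Delta=T_Y\cap\hat T_v$. As $T_Y$ embeds in $T$, we have $d(x,p)=d(x,\Delta)$, so it suffices to show that $x$ is near $\Delta$. If $uY=Y$ then $up\in\Delta$ and we are done. Otherwise let $Y,\ell,Y_1$ be the start of the path in $S$ from $Y$ to $uY$. The geodesic from $p$ to $up$ in $\hat T_v$ meets $T_\ell$, so $T_\ell\subset\Delta$.

The lift $\Phi$ fixes $\ell$ and no other edge of $S$ at $Y_1$. So $Y_1$ lies on the path from $uY$ to $\Phi(u)Y$. Hence the short geodesic from $up$ to $\Phi(u)p$ in $\hat T_v$ contains a vertex $y$ of $T_{Y_1}$. This vertex is near $x$, so it is almost fixed by $\tilde\Phi$.

If $Y_1$ is pseudo-Anosov, then $y$ is near $T_\ell$ by Corollary~\ref{cor:almostfixed}. If $Y_1$ is an identity piece, then $y$ is near a branch point of $T_{Y_1}$, because $y$ lies in a cluster. So $y$ is almost fixed by $\tilde\Phi_{Y_1}$ too. By (N2), a nontrivial element with axis $T_\ell$ moves $y$ a small distance, and again $y$ is near $T_\ell$. In both cases $x$ is near $\Delta$.

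\emph{Step 3: two long edges separate quickly.} Let $h\subset T_Y$ and $h'\subset T_{Y'}$ be distinct long edges starting in $\hat T_v$. Suppose that their images leave $T_v$ at the same point $x$ and share a vertex $z$ that is farther from $x$ than a suitable small distance.

The point $\tilde\Phi_Yz$ is near $h$ and far from $x$. By Step 2, its projection to $T_v$ is therefore $x$. The same holds for $\tilde\Phi_{Y'}z$. Both lifts fix the vertex $v$ of $S'$, so $\tilde\Phi_{Y'}=g\tilde\Phi_Y$ with $g\in\pi_v$. As $g$ preserves $T_v$, we get $gx=x$ and $g=1$. Then $Y=Y'$. This is absurd, since distinct natural edges of $T_Y$ do not overlap in $T$.

\emph{Step 4: conclusion.} Each long edge lies on an axis, so $\pi$ fixes no point of $S'$. By Serre's lemma, some element $g\in\pi$ of bounded length is hyperbolic in $S'$. Its axis in $\hat T$ alternates between long edges and paths in clusters. By Steps 2 and 3, tightening the image of this axis in $T$ removes only a small segment from each end of each long edge. So $g$ has translation length at least $W^D-W^C$ in $T$. For $D$ large this is a contradiction.
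\end{proof}

\section{The periodic part of a geometric group}\label{sec:periodic}

\subsection{Periodic subsurfaces}

\begin{definition}
Let $H\le\Out(\F)$. A nontrivial finitely generated subgroup of $\F$ is \emph{$H$-periodic} if the conjugacy class of each of its elements has a finite $H$-orbit. Let $\K(H)$ be the set of conjugacy classes of maximal $H$-periodic subgroups.
\end{definition}

\begin{definition}
A compact subsurface $P\subset\Sigma$ is \emph{admissible} if it contains $\partial\Sigma$, its components are $\pi_1$-injective and not simply connected, and no component is homotopic into another. A component is \emph{large} if its Euler characteristic is negative. Let $\K(P)$ be the set of conjugacy classes of the fundamental groups of the components.
\end{definition}

Up to homeomorphism there are finitely many admissible pairs $(\Sigma,P)$ of a given rank, and they can be listed. A strictly decreasing chain of admissible subsurfaces has bounded length.

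\begin{lemma}\label{lem:subsurface}
Let $H\le\Map(\Sigma)$. There is an admissible $P$, invariant under $H$ up to isotopy, such that $\K(H)=\K(P)$ and every $H$-periodic subgroup is conjugate into a member of $\K(P)$. If $K$ is the group of a large component, then the stabilizer of $[K]$ in $H$ has finite image $Q_K\le\Out(K)$.
\end{lemma}

\begin{proof}
Fix a hyperbolic metric. Divide the primitive closed geodesics with finite $H$-orbit into classes, under the equivalence relation generated by crossing. A class that is not a single simple geodesic fills a connected subsurface $Y$ with $\chi(Y)<0$, and finitely many of its members already fill $Y$. A finite index subgroup of $H$ fixes these curves, so it preserves $Y$ and acts on it through a finite group. Thus every curve in $Y$ is periodic.

Different classes give disjoint subsurfaces. The periodic geodesics that are not homotopic into any of them are simple, and are disjoint from them and from each other. Let $P$ be the union of the subsurfaces $Y$ and of neighborhoods of these geodesics. After an isotopy $P$ contains $\partial\Sigma$, and a curve is periodic exactly when it is homotopic into $P$.

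The elements of an $H$-periodic subgroup $J$ are elliptic in the tree dual to the frontier of $P$, so $J$ fixes a vertex. If the vertex belongs to $P$ we are done. Otherwise $J$ consists of peripheral elements of a complementary surface. Then $J$ is cyclic, and its generator is homotopic into $P$.
\end{proof}

Call the frontier curves of a large component its \emph{inner curves}. Its other boundary curves lie in $\partial\Sigma$ and are called \emph{outer}. The next lemma shows that $\K(P)$ determines the inner curves, and that they are short.

\begin{lemma}\label{lem:inner}
Let $P$ be admissible.
\begin{enumerate}
\item Let $K$ be the group of a large component $Y$. An element $\gamma\in K$ represents an inner curve of $Y$ if and only if $\F$ has a nontrivial one-edge splitting over $\langle\gamma\rangle$ in which all members of $\K(P)$ are elliptic.
\item In any basis, the total length of the frontier of $P$ is at most twice the total volume of $\K(P)$.
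\end{enumerate}
\end{lemma}

\begin{proof}
(1) An inner curve is not peripheral in $\Sigma$, by admissibility, so cutting along it gives such a splitting. Conversely, in such a splitting the boundary of $\Sigma$ is elliptic. So the splitting is dual to a two-sided simple closed curve $\delta$~\cite[Proposition~5.4]{GL}, which represents $\gamma^{\pm1}$. Since $K$ is elliptic, $\delta$ can be isotoped off $Y$. A curve in $Y$ that is homotopic to a curve outside $Y$ is homotopic in $Y$ to a power of an inner curve. The power is $\pm1$ because both curves are simple and two-sided.

(2) Fix an edge $e$ of $T$. In the tree dual to the frontier of $P$, consider the finite forest formed by the edges whose stabilizers have $e$ on their axes. At a vertex belonging to a complementary surface this forest has even valence. To see this, map the universal cover of that surface equivariantly to $T$, immersing the boundary. The preimage of the midpoint of $e$ is a compact $1$-manifold, and so has an even number of endpoints.

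Each edge of the forest joins a complementary vertex to a vertex belonging to $P$. As the former have valence at least two, the number of edges is at most twice the number of the latter. The stabilizer of each of the latter has $e$ in its minimal subtree. Now sum over the orbits of edges $e$.
\end{proof}

\subsection{Computing fixed subgroups}
Let $\Psi\in\Aut(\F)$. The Goldstein--Turner graph $\mathcal D$ has vertex set $\F$, and an edge labeled $x$ from $u$ to $x^{-1}u\Psi(x)$ for each $x\in X^{\pm1}$. It covers $R$. For $\Phi=i_g\Psi$, the map $v\mapsto v^{-1}\tilde\Phi(v)$ identifies $T/\Fix(\Phi)$ with the component of $g$.

At a vertex $u\ne1$ the \emph{preferred direction} is the one labeled by the first letter of $u$. In $T$, it points from $v$ toward $\tilde\Phi(v)$. Following preferred directions from a vertex gives its \emph{flow line}. An edge is \emph{repelling} if it is preferred at neither end. Call $u$ a \emph{seed} if $u^{-1}$ is a prefix of $\Psi(x)$ for some $x\in X^{\pm1}$. Both ends of a repelling edge are seeds: if $u$ does not begin with $x$ and $x^{-1}u\Psi(x)$ does not begin with $x^{-1}$, then $x^{-1}u$ cancels completely.

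\begin{proposition}\label{prop:gt}
Suppose that $\Psi$ represents a pure mapping class, and $\|\Psi^{\pm1}\|\le L$. Let $\Phi$ be a distinguished lift. Then the component $T/\Fix(\Phi)$ of $\mathcal D$ contains a seed. Its core lies in the union of the repelling edges and the first $L^C$ steps of the flow lines from seeds.
\end{proposition}

\begin{proof}
Consider a reduced path without repelling edges. If one of its edges is not preferred at its start, then it is preferred at its end, and so the next edge is not preferred at its start. Thus the path consists of part of the flow line from its first vertex, followed by the reverse of part of the flow line from its last vertex.

Suppose that the core contains a repelling edge. Every edge of the core lies on a reduced circuit through that edge. So every edge is repelling, or is reached from a seed by a segment of a flow line that stays in the core. The core is small by Theorem~\ref{thm:size}, so a small number of steps suffices.

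Suppose now that the core has no repelling edge. Each vertex prefers at most one direction, so the core has no more edges than vertices. It is therefore a circle, and a closed flow line. Hence $\Phi=\Phi_{Y,\ell}$, and the core is covered by $T_\ell$.

Consider the ray in $T_Y$ from $T_\ell$ to the attracting fixed point $\xi$ of (N3). Its first edge is not preferred at its start. On the other hand, if $\xi_j$ is the prefix of $\xi$ of length $j$, then the common prefix of $\xi$ and $\Phi(\xi_j)$ exceeds $j$ in length by an amount tending to infinity~\cite[Proposition~I.1]{GJLL}. So all distant edges of the ray are preferred at their starts, and the ray contains a repelling edge.

Let $v$ be the initial vertex of the first one. It maps to a seed, so $\tilde\Phi$ moves it at most $L$. By Corollary~\ref{cor:almostfixed}, $d(v,T_\ell)$ is small. The flow line from $v$ runs back along the ray and then around the core.
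\end{proof}

\subsection{Computing $\K(H)$}

\begin{proposition}\label{prop:periodic}
There is an algorithm \textsc{PeriodicSubgroups} that halts on all inputs $\Phi_1,\dots,\Phi_k$ and returns $\K(H)$ whenever $H$ is geometric. In each fixed rank there is a version that runs in polynomial time on geometric inputs.
\end{proposition}

\begin{proof}
Compute Schreier generators $\psi_1,\dots,\psi_s$ of the kernel of $H\to\GL_n(\Z/3)$. They are words of bounded length in the $\Phi_i^{\pm1}$, and $s\le Ck$.

For each $j$, let $\Psi$ represent $\psi_j^{m(n)}$. Compute $\Fix(i_u\Psi)$ for all seeds $u$ by Theorem~\ref{thm:bm}, and keep the nontrivial ones. If $H$ is geometric, these subgroups are $\langle\psi_j\rangle$-periodic. By (N4) and Proposition~\ref{prop:gt}, every $\langle\psi_j\rangle$-periodic subgroup is conjugate into one of them. So discarding those that are conjugate into others leaves $\K(\langle\psi_j\rangle)$.

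For the polynomial time version, use instead the fundamental groups of the components of the subgraph of $\mathcal D$ described in Proposition~\ref{prop:gt}. They have the same two properties. There are polynomially many seeds, and each step along a flow line adds at most $\|\Psi\|$ to the length of a vertex.

Put $H_j=\langle\psi_1,\dots,\psi_j\rangle$. By Theorem~\ref{thm:ia}, a subgroup is $H_j$-periodic if and only if it is periodic for both $H_{j-1}$ and $\langle\psi_j\rangle$. So $\K(H_j)$ consists of the maximal intersections of conjugates of members of $\K(H_{j-1})$ and $\K(\langle\psi_j\rangle)$. These are computed by a fiber product of cores. At the end we have $\K(H_s)=\K(H)$.

By Lemma~\ref{lem:subsurface}, the sets $\K(H_j)$ come from a decreasing chain of admissible subsurfaces, so they change a bounded number of times. Each change multiplies the volume by at most a polynomial. Hence all volumes remain polynomial.
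\end{proof}

\section{Realizing finite groups in polynomial time}\label{sec:finite}

This section is needed only for Theorem~\ref{thmB}.

\begin{proposition}\label{prop:finite}
Fix $r\ge2$, and let $K$ be free of rank $r$ with a given basis. Let $Q\le\Out(K)$ be finite, given by a list of representatives. Let $\I=\{[\langle p_1\rangle],\dots,[\langle p_s\rangle]\}$ be a $Q$-invariant, possibly empty, free factor system. In polynomial time one can find a basis of $K$ in which the classes $[p_i]$ have bounded length and each element of $Q$ has a representative of bounded norm.
\end{proposition}

We prove the following statement for all $r\ge0$, by induction on $r$.

\begin{quote}
$(*)$ Let $K$ be a normal subgroup of bounded index in a group $E$, which is given by a transversal, its action on $K$, and its multiplication table. Let $\I$ be $E$-invariant. In polynomial time one can construct an action of $E$ on a tree, free and cocompact on $K$, in which the axes of distinct conjugates of the $\langle p_i\rangle$ are disjoint.
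\end{quote}

The action is recorded as the marked quotient graph by $K$, together with the action of the transversal. To deduce the proposition, let $E$ be the preimage of $Q$ in $\Aut(K)$. Pass to the core of the quotient graph and suppress its vertices of valence two. The graph now has bounded size, $Q$ acts on it, and the $p_i$ are embedded circuits. A basis dual to a maximal tree is as required.

If $r=0$ we take a point. If $r=1$, averaging the extension cocycle gives an action of $E$ on a line. From now on $r\ge2$, and ``small'' refers to the length of the input.

\subsection{Minimal cuts}
Present $E$ on the basis of $K$, the transversal, and the $p_i$. Let $\Omega$ consist of these generators and all prefixes of the relators. Form a graph on $V=E\times\{0,\dots,s\}$ with the following edges, for all $g\in E$, $\omega\in\Omega\setminus\{1\}$ and $i\ge1$:
\begin{itemize}
\item edges of weight $1$ from $(g,0)$ to $(g\omega,0)$, to $(g,i)$, and to $(gp_i,i)$;
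\item a \emph{heavy} edge of weight $M$ from $(g,i)$ to $(gp_i,i)$.
\end{itemize}
Filling in all triangles gives a simply connected complex $Z$ on which $E$ acts. There are boundedly many $K$-orbits of vertices and a small number of $K$-orbits of edges. The ends of $Z$ form $\partial K$.

A \emph{cut} is a subset $A\subset V$ that is left by only finitely many edges. Let $\kappa(A)$ be the total weight of these edges. For any cuts $A,B$,
\begin{equation}\label{eq:submod}
\kappa(A\cap B)+\kappa(A\cup B)\le\kappa(A)+\kappa(B),
\end{equation}
and the inequality is strict if an edge joins $A\setminus B$ to $B\setminus A$. A cut is \emph{essential} if it and its complement are infinite. It is \emph{minimal} if it has least weight among essential cuts.

\begin{lemma}\label{lem:light}
For a suitable small $M$, no heavy edge leaves a minimal cut.
\end{lemma}

\begin{proof}
Let $R_K$ be the rose of the given basis, and $\Gamma\to R_K$ the disjoint union of the immersed circuits representing the $p_i$. Since $\I$ is a free factor system, this map extends to a homotopy equivalence from a graph containing $\Gamma$, sending edges to edges. Factor it into folds, and follow the image of $\Gamma$. Each fold either folds this image, or identifies two of its vertices, or leaves it unchanged. The second case lowers the Euler characteristic of the image, so it occurs fewer than $r$ times. Each time it occurs, add to $\Gamma$ an edge that joins preimages of the two vertices and maps to a vertex. Finally add the petals of $R_K$ that were missed. We obtain a small graph $G_0\supset\Gamma$ with a homotopy equivalence to $R_K$ that sends edges to edges or vertices.

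By Lemma~\ref{lem:distortion}, there is a $K$-equivariant map $V\to\tilde G_0$ that sends adjacent vertices a small distance apart and sends each line of heavy edges into a lift of $\Gamma$. As $r\ge2$, the core of $G_0$ has an edge outside $\Gamma$. The preimage of one side of a lift of this edge is an essential cut. No heavy edge leaves it, and its weight is small and independent of $M$. Choose $M$ larger than this weight.
\end{proof}

The next lemma is a form of Dunwoody's argument for minimal tracks.

\begin{lemma}\label{lem:nested}
If $A$ and $B$ are minimal cuts, then one of the four corners $A\cap B$, $A\setminus B$, $B\setminus A$, $V\setminus(A\cup B)$ is finite.
\end{lemma}

\begin{proof}
A minimal cut and its complement span connected subgraphs, since otherwise an infinite component would be a lighter essential cut. Suppose that all four corners are infinite.

If no edge joins opposite corners, then sending each vertex to its corner defines a simplicial map from $Z$ to a $4$-cycle. Joining consecutive corners by paths inside $A$, $V\setminus B$, $V\setminus A$ and $B$ gives a loop of degree one. This is impossible, as $Z$ is simply connected. So, after replacing $B$ by its complement if necessary, an edge joins $A\setminus B$ to $B\setminus A$. Now \eqref{eq:submod} is strict and both cuts on its left side are essential, contradicting minimality.
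\end{proof}

\subsection{Finding a minimal cut}

\begin{lemma}\label{lem:findcut}
A minimal cut can be found in polynomial time.
\end{lemma}

\begin{proof}
Consider a basis of $K$ with Cayley tree $T'$, together with a $K$-equivariant map $\rho$ from $V$ to the vertices of $T'$ with $\rho(1,0)=1$. Each edge $e$ of $T'$ determines a cut, up to complement, whose weight we call $\kappa(e)$. The \emph{cost} of $(T',\rho)$ is the sum of $\kappa(e)$ over the $r$ orbits of edges. Equivalently, it is the weighted total length of the images of the edges of $Z/K$. We start with the given basis and a map of small cost.

A vertex $v$ of $T'$ divides $V$ into boundedly many parts: the points of $\rho^{-1}(v)$, and the preimages of the $2r$ branches at $v$. Call a union of these parts a \emph{local cut}. Suppose that a local cut $U$ contains exactly one of the two branches at $v$ whose first edges lie in the orbit of $e$. Then a Whitehead move replaces the cut of $e$ by $U$ and leaves the other orbits of cuts unchanged. It changes the cost by $\kappa(U)-\kappa(e)$.

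Perform such moves for as long as they decrease the cost. There are only a small number of moves. The cost bounds the length of the original basis in the current one, so by Lemma~\ref{lem:distortion} all data remain small. At the end, $\kappa(U)\ge\kappa(e)$ for all $U$ and $e$ as above. We claim that some local cut is then minimal, so that one can be found by inspection.

A \emph{support} of a cut $A$ is a finite subtree $\Delta\subset T'$ such that $A$ contains or misses the preimage of each component of $T'\setminus\Delta$. Choose a minimal cut $A$ and a support $\Delta$ with as few edges as possible. If $\Delta$ is a vertex then $A$ is local. Otherwise let $v$ be a leaf of $\Delta$, let $e$ be its edge in $\Delta$, and let $B$ be the preimage of the side of $e$ containing $v$.

The other branch at $v$ that starts in the orbit of $e$ lies in $B$. Replacing $A$ by its complement if necessary, we may assume that this branch lies in $A$. Then $A\cap B$ is a local cut as above, so $\kappa(A\cap B)\ge\kappa(B)$. By \eqref{eq:submod}, $\kappa(A\cup B)\le\kappa(A)$. Since $A\cup B$ has a smaller support, it cannot be essential. So $A$ contains all but finitely many points outside $B$.

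Repeat the argument at a second leaf of $\Delta$, with corresponding set $B'$. It is disjoint from $B$, so $A$ already contains all branches in $B'$, and $\kappa(A\cup B')\le\kappa(A)$. But $A\cup B'$ differs from $A$ by a finite set. It is therefore a minimal cut with a smaller support, a contradiction.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of $(*)$]
Find a minimal cut $A$. By Lemma~\ref{lem:nested}, the $E$-translates of $A$ and of its complement determine a nested family of clopen subsets of $\partial K$. Let $S$ be the dual tree~\cite{DD}, subdivided if there are inversions. The action of $K$ on $S$ is minimal and nontrivial. Its edge stabilizers are trivial, since no nontrivial element of $K$ preserves a proper nonempty clopen set. By Lemma~\ref{lem:light}, no set in the family separates the ends of a conjugate of $p_i$, so the $p_i$ are elliptic.

This splitting can be computed in polynomial time. The sets in the family are given by small supports in $T'$, so we can compare them and act on them. Choose three ends of $T'$ in distinct directions at $1$. Orienting each edge of $S$ toward the majority of the three defines a vertex $o$. For a basis element $x$, an edge of $S$ between $o$ and $xo$ has a support meeting $[1,x]$. So these edges can be listed and put in order. The translates of the paths $[o,xo]$ cover $S$. Identifying those of their edges that lie in the same $K$-orbit gives the graph $S/K$ and generators of the vertex groups $K_v$, and folding gives bases. The action of the transversal on the family then gives the groups $E_v$.

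Each $K_v$ has rank less than $r$ and is normal of bounded index in $E_v$. The conjugates of the $\langle p_i\rangle$ that lie in $K_v$ form an $E_v$-invariant free factor system of $K_v$. By induction we obtain an $E_v$-tree for each orbit of vertices. Replace the vertices of $S$ equivariantly by these trees. An edge of $S$ at $v$ has finite stabilizer in $E$, and we attach it at the center of an orbit of that stabilizer. The resulting tree satisfies $(*)$. The recursion has bounded depth and branching, so the total time is polynomial.
\end{proof}

\section{Deciding geometricity}\label{sec:algo}

Algorithm~\ref{alg} uses two more procedures, which we describe first. Whenever a computation contradicts something we have proved about groups realized on $\Sigma$, the algorithm stops and answers \texttt{No}.

\subsection{Inner curves}
Given $\K=\K(H)$, the procedure \textsc{InnerCurves} uses Theorem~\ref{thm:whitehead} to find an admissible $P_0\subset\Sigma$ and a marking with $\K(P_0)=\K$. For each noncyclic $K\in\K$ it returns the set $\I_K$ of $K$-conjugacy classes of the inner curves. By Lemma~\ref{lem:inner}(1), these are also the inner curves of the subsurface $P$ of Lemma~\ref{lem:subsurface}, in any realization of $H$.

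In fixed rank this takes polynomial time. Decrease the volume of $\K$ greedily by Whitehead automorphisms until it is bounded, and solve the bounded problem. Then carry the inner curves back through the Whitehead automorphisms one at a time, as cyclic words. By Lemma~\ref{lem:inner}(2), their length never exceeds twice the initial volume. By Lemma~\ref{lem:inner}(1), their closed lifts to the core of $K$ form $\I_K$.

\subsection{Outer curves}
Let $K\in\K$ be noncyclic, of rank $r$. The procedure \textsc{OuterCurves} first computes $Q_K$ from Schreier generators of the stabilizer of $[K]$. A finite subgroup of $\Out(K)$ embeds in $\GL_r(\Z/3)$, so the enumeration either closes up after boundedly many products or shows that $H$ is not geometric.

If $\I_K$ is not represented by part of a basis of $K$, then it is the whole boundary of the corresponding component of $P$. In this case the procedure returns the single candidate $\Oo_K=\emptyset$.

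Otherwise, order and orient $\I_K$. A \emph{model} consists of a surface $Y_0$ of rank $r$, an embedding $Q_K\to\Map(Y_0)$, and a sequence of distinct oriented boundary curves of $Y_0$. Up to homeomorphism there are finitely many models, and they can be listed. Indeed, a finite subgroup of $\Map(Y_0)$ acts by isometries of a hyperbolic metric with geodesic boundary~\cite{Ker}, and so preserves the cut locus of the boundary. It is thus a group of symmetries of one of finitely many ribbon graphs, with twisted bands allowed.

For each model, use Theorem~\ref{thm:klv} to look for an isomorphism $K\to\pi_1Y_0$ that respects the action of $Q_K$ and carries $\I_K$ to the given sequence. If there is one, pull back the remaining boundary curves of $Y_0$ to obtain a candidate $\Oo_K$. The procedure returns the list of these candidates.

In fixed rank we first apply Proposition~\ref{prop:finite}. Theorem~\ref{thm:klv} is then needed only for inputs of bounded size, so the whole procedure takes polynomial time.

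\subsection{The algorithm}

\begin{algorithm}[h]
\caption{Decide if $H=\langle\Phi_1,\dots,\Phi_k\rangle$ is realized on $\Sigma$.}\label{alg}
\begin{algorithmic}[1]
\Procedure{Realized?}{$\Phi_1,\dots,\Phi_k,\Sigma$}
\State $\K\gets$ \Call{PeriodicSubgroups}{$\Phi_1,\dots,\Phi_k$}
\State $(\I_K)_K\gets$ \Call{InnerCurves}{$\K,\Sigma$}
\For{one $K$ in each $H$-orbit of noncyclic members of $\K$}
  \State $\mathcal L_K\gets$ \Call{OuterCurves}{$K,\I_K$}
\EndFor
\For{each choice of $\Oo_K\in\mathcal L_K$ and of a set $\mathcal A$ of cyclic members of $\K$}
  \State $\mathcal B\gets\{\text{generators of the members of }\mathcal A\}\cup\bigcup_K H\cdot\Oo_K$
  \If{$\mathcal B$ is $H$-invariant and is a boundary system of $\Sigma$}
    \State \Return \texttt{Yes}, $\mathcal B$, and the marking
  \EndIf
\EndFor
\State \Return \texttt{No}
\EndProcedure
\end{algorithmic}
\end{algorithm}

Each $\Oo_K$ is taken up to inversion. It is $Q_K$-invariant once $\I_K$ is, and invariance of $\I_K$ is automatic by Lemma~\ref{lem:inner}(1) when $H$ permutes $\K$. So its $H$-orbit is finite, and is computed from coset representatives of the stabilizer of $[K]$. Whitehead's algorithm decides whether $\mathcal B$ is a boundary system of $\Sigma$, and if so it supplies the marking.

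\begin{theorem}\label{thm:correct}
Algorithm~\ref{alg} halts and is correct.
\end{theorem}

\begin{proof}
Each procedure halts and each loop is finite. An answer of \texttt{Yes} comes with an invariant boundary system, so it is correct by the Dehn--Nielsen--Baer theorem.

Conversely, suppose that $H\le\Map(\Sigma)$ for some marking, and let $P$ be as in Lemma~\ref{lem:subsurface}. The algorithm correctly computes $\K(P)$ and the inner curves. Consider an orbit representative $K$, the corresponding large component $Y$, and its set $\Oo$ of outer curves.

If $\Oo$ is empty, then $\Oo_K=\emptyset$; put $\theta_K=1$. Otherwise $Y$, with its action of $Q_K$ and its inner curves, is one of the models. The isomorphism that the algorithm finds for this model differs from the true one by some $\theta_K\in\Out(K)$ that commutes with $Q_K$ and fixes each oriented inner curve. The resulting candidate is $\Oo_K=\theta_K(\Oo)$.

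For $h\in H$, the outer automorphism $h\theta_Kh^{-1}$ of the group of $hY$ depends only on $hY$, because $\theta_K$ commutes with $Q_K$. It fixes the oriented inner curves of $hY$. These outer automorphisms, together with the identity on all other vertex groups, therefore extend to an automorphism $\alpha$ of the graph of groups obtained by cutting $\Sigma$ along the frontier of $P$.

Every boundary curve of $\Sigma$ is either an outer curve of a large component or the core of an annular component of $P$. Let $\mathcal A$ consist of the groups of the annular components of this kind. For these choices, $\mathcal B=\alpha(\partial\Sigma)$. This is a boundary system of $\Sigma$. It is $H$-invariant, since $H$ permutes $\mathcal A$ and the rest of $\mathcal B$ is a union of orbits. So the algorithm answers \texttt{Yes}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmA} and~\ref{thmB}]
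Theorem~\ref{thmA} is Theorem~\ref{thm:correct}. For Theorem~\ref{thmB}, fix $n$ and use the polynomial time versions of the three procedures. If $H$ is realized on $\Sigma$, then each procedure runs in polynomial time and has output of polynomial length. There are boundedly many candidates $\mathcal B$, and each is tested in polynomial time by Theorem~\ref{thm:whitehead}. So the algorithm answers \texttt{Yes} within $L^{C(n)}$ steps. On an arbitrary input, we answer \texttt{No} if it has not done so by then.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}\label{ex:finite}
Let $Q=(\Z/3)^2$ act on the free group of rank $9$ by permuting a basis simply transitively. Each nontrivial element permutes the basis in three $3$-cycles, so it is realized by a rotation of a disk with nine holes. If $Q$ were geometric, then as a subgroup of $\Aut(\F)$ it would act faithfully on $\partial\F$, preserving or reversing a cyclic order. It would then be cyclic or dihedral. So $Q$ is not geometric, although all of its elements are.
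\end{example}

\begin{example}[Proof of Theorem~\ref{thmC}]
Let $A$ be free on $a,b,a',b'$, and put $c=[a,b][a',b']$. Fix once and for all an automorphism $\Theta$ of $A$ that fixes $c$ and is induced by a pseudo-Anosov class of the genus two surface with boundary $c$. Let $\theta$ fix $b$ and $b'$ and send $a\mapsto a^Na'$, $a'\mapsto a$.

Write $n=8m$ and $\F=A_0*\dots*A_{2m-1}$, where each $A_i$ is a copy of $A$. Let $\Phi$ map $A_i$ to $A_{i+1}$ by $\theta$ for $i<m$ and by $\theta^{-1}$ for $m\le i<2m-1$, and map $A_{2m-1}$ to $A_0$ by $\Theta\theta^{-1}$. Then $\|\Phi\|\le c_0nN$ for an absolute constant $c_0$, and $\Phi^{2m}$ restricts to $\Theta$ on $A_0$.

Regard $c$ as an element of $A_0$, and put $c_i=\Phi^i(c)\in A_i$. The word $c_0c_1\cdots c_{2m-1}$ is the boundary of a surface of genus $4m$, and $\Phi$ fixes its conjugacy class. So $\Phi$ is geometric.

Every periodic conjugacy class is represented in $\langle c_0,\dots,c_{2m-1}\rangle$. For a class carried by one factor this holds because $\Theta$ is pseudo-Anosov. For any other class, some power of $\Phi^{2m}$ fixes each syllable of its cyclic normal form. By (N1), the only elements of $A_i$ fixed by such a power are the powers of $c_i$.

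An invariant boundary system consists of periodic classes and is not carried by a proper free factor. So one of its curves has a nonzero power of $c_m$ as a syllable. Now $c_m=[\theta^m(a),b][\theta^m(a'),b']$ is cyclically reduced, and $|\theta^m(a)|\ge N^m$. Hence the boundary has length at least $N^{n/8}$. \qed
\end{example}

\begin{thebibliography}{GJLL98}

\bibitem[AKB12]{AKB} Y.~Algom-Kfir and M.~Bestvina, \emph{Asymmetry of outer space}, Geom. Dedicata 156 (2012).

\bibitem[BQW23]{BQW} E.~A. Bering IV, Y.~Qing, and D.~R. Wigglesworth, \emph{An algorithm to decide if an outer automorphism is geometric}, arXiv:2310.04402.

\bibitem[BFH23]{BFH} M.~Bestvina, M.~Feighn, and M.~Handel, \emph{A McCool Whitehead type theorem for finitely generated subgroups of $\Out(F_n)$}, Ann. H. Lebesgue 6 (2023), 65--94.

\bibitem[BH92]{BH92} M.~Bestvina and M.~Handel, \emph{Train tracks and automorphisms of free groups}, Ann. of Math. 135 (1992).

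\bibitem[BH95]{BH95} M.~Bestvina and M.~Handel, \emph{Train-tracks for surface homeomorphisms}, Topology 34 (1995).

\bibitem[BM16]{BM} O.~Bogopolski and O.~Maslakova, \emph{An algorithm for finding a basis of the fixed point subgroup of an automorphism of a free group}, Internat. J. Algebra Comput. 26 (2016).

\bibitem[CB88]{CB} A.~Casson and S.~Bleiler, \emph{Automorphisms of surfaces after Nielsen and Thurston}, Cambridge University Press, 1988.

\bibitem[CMP15]{CMP} M.~Clay, J.~Mangahas, and A.~Pettet, \emph{An algorithm to detect full irreducibility by bounding the volume of periodic free factors}, Michigan Math. J. 64 (2015).

\bibitem[CL89]{CL} M.~Cohen and M.~Lustig, \emph{On the dynamics and the fixed subgroup of a free group automorphism}, Invent. Math. 96 (1989).

\bibitem[Cul84]{Cul} M.~Culler, \emph{Finite groups of outer automorphisms of a free group}, Contemp. Math. 33 (1984).

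\bibitem[DD89]{DD} W.~Dicks and M.~J. Dunwoody, \emph{Groups acting on graphs}, Cambridge University Press, 1989.

\bibitem[Dun85]{Dun} M.~J. Dunwoody, \emph{The accessibility of finitely presented groups}, Invent. Math. 81 (1985).

\bibitem[FLP79]{FLP} A.~Fathi, F.~Laudenbach, and V.~Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

\bibitem[FH18]{FH} M.~Feighn and M.~Handel, \emph{Algorithmic constructions of relative train track maps and CTs}, Groups Geom. Dyn. 12 (2018).

\bibitem[GJLL98]{GJLL} D.~Gaboriau, A.~Jaeger, G.~Levitt, and M.~Lustig, \emph{An index for counting fixed points of automorphisms of free groups}, Duke Math. J. 93 (1998).

\bibitem[Ger84]{Ger} S.~M. Gersten, \emph{On Whitehead's algorithm}, Bull. Amer. Math. Soc. 10 (1984), 281--284.

\bibitem[GT86]{GT} R.~Z. Goldstein and E.~C. Turner, \emph{Fixed subgroups of homomorphisms of free groups}, Bull. London Math. Soc. 18 (1986).

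\bibitem[GL17]{GL} V.~Guirardel and G.~Levitt, \emph{JSJ decompositions of groups}, Ast\'erisque 395 (2017).

\bibitem[HM20]{HM} M.~Handel and L.~Mosher, \emph{Subgroup decomposition in $\Out(F_n)$}, Mem. Amer. Math. Soc. 264 (2020).

\bibitem[HK18]{HK} S.~Hensel and D.~Kielak, \emph{Nielsen realization by gluing: limit groups and free products}, Michigan Math. J. 67 (2018).

\bibitem[Kal92]{Kal} S.~Kalajd\v zievski, \emph{Automorphism group of a free group: centralizers and stabilizers}, J. Algebra 150 (1992).

\bibitem[Kap19]{Kap} I.~Kapovich, \emph{Detecting fully irreducible automorphisms: a polynomial time algorithm}, with an appendix by M.~C. Bell, Exp. Math. 28 (2019).

\bibitem[Ker83]{Ker} S.~Kerckhoff, \emph{The Nielsen realization problem}, Ann. of Math. 117 (1983).

\bibitem[KLV01]{KLV} S.~Krsti\'c, M.~Lustig, and K.~Vogtmann, \emph{An equivariant Whitehead algorithm and conjugacy for roots of Dehn twist automorphisms}, Proc. Edinb. Math. Soc. 44 (2001).

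\bibitem[LSV16]{LSV} M.~Ladra, P.~V. Silva, and E.~Ventura, \emph{Bounding the gap between a free group (outer) automorphism and its inverse}, Collect. Math. 67 (2016); arXiv:1212.6749.

\bibitem[LS77]{LS} R.~Lyndon and P.~Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem[Ota96]{Otal} J.-P. Otal, \emph{Le th\'eor\`eme d'hyperbolisation pour les vari\'et\'es fibr\'ees de dimension 3}, Ast\'erisque 235 (1996).

\bibitem[Sta83]{Sta} J.~R. Stallings, \emph{Topology of finite graphs}, Invent. Math. 71 (1983).

\bibitem[Ye16]{Ye} K.~Ye, \emph{When is a polynomially growing automorphism of $F_n$ geometric?}, arXiv:1605.07390.

\bibitem[ZVC80]{ZVC} H.~Zieschang, E.~Vogt, and H.-D. Coldewey, \emph{Surfaces and planar discontinuous groups}, Lecture Notes in Math. 835, Springer, 1980.

\end{thebibliography}

\end{document}
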